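\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title[Fixed-point subgroups of $\SU(\infty)$]{The subgroups of the infinite special unitary group that fix a point in every flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which subgroups of the direct limit $\SU(\infty)$ fix a
point in every continuous action of $\SU(\infty)$ on a compact Hausdorff
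space. They are the groups that are locally monomial and permute each
orbit of coordinate lines through a group of prime-power order. A single
metrizable minimal flow detects all other subgroups. Thus every abelian
subgroup has a fixed point in every flow, and Veech's theorem fails for
$\SU(\infty)$, whereas the binary tetrahedral subgroup of $\SU(2)$ can act
without fixed points. The fixed points come from a Borsuk--Ulam theorem
for the space $\SU(\infty)$, which rests on Bott periodicity and the
Sullivan conjecture. The flow comes from an abstract criterion that turns
Smith-theoretic data along a chain of compact Lie groups into an action of
their union on a compact space.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A \emph{flow} of a topological group $G$ is a continuous action of $G$ on
a nonempty compact Hausdorff space. Two classical theorems describe
opposite kinds of behaviour. Veech \cite{Veech} proved that every locally
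compact group has a free flow. Gromov and Milman \cite{GM} proved that the
unitary group of $\ell^2$, with the strong topology, is \emph{extremely
amenable}: all its flows have fixed points. The range between these cases
is measured by the subgroups $\Gamma\le G$ that fix a point in every
$G$-flow. The pair $(G,\Gamma)$ is then called \emph{relatively extremely
amenable} \cite{GN,NVT}. Equivalently, $\Gamma$ is contained in the
stabilizer of a point of the universal minimal flow of $G$.

We study these subgroups for
\[
  \SU(\infty):=\bigcup_{n\ge1}\SU(n)
\]
with the direct-limit topology. Pestov asked whether this group is
extremely amenable \cite[Question~19]{Pestov}. He also asked whether every
$k_\omega$-group, such as $\SU(\infty)$, has a free flow
\cite[Question~4]{Pestov}. Cacciatori, Shioya, Ursino and Yokota
\cite{CSUY} recently showed that the trace-norm completion of
$\SU(\infty)$ is extremely amenable, and left the direct-limit topology
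open; see also \cite{CU}. For $\SU(\infty)$, Pestov's questions ask whether
the class of subgroups described above is as large as possible or as small
as possible. We compute this class, and it is neither.

A \emph{frame} of a finite-dimensional Hermitian space $V$ is a
decomposition of $V$ into mutually orthogonal lines. We call a subgroup of
$\U(V)$ \emph{admissible} if it permutes the lines of some frame and
induces on each orbit of lines a permutation group of prime-power order.
The prime may depend on the orbit, and order one is allowed. A subgroup
$\Gamma\le\SU(\infty)$ is \emph{admissible} if $\Gamma\cap\SU(n)$ is
admissible in $\U(n)$ for every $n$. For a compact group this means that
its image in each irreducible subrepresentation has an abelian normal
subgroup of prime-power index (Lemma~\ref{lem:irreducible}).

\begin{thm}\label{thm:fixed}
Every admissible subgroup of $\SU(\infty)$ fixes a point in every
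$\SU(\infty)$-flow.
\end{thm}

\begin{thm}\label{thm:flow}
There is a metrizable minimal $\SU(\infty)$-flow in which the stabilizer
of every point is admissible.
\end{thm}

Subgroups of admissible groups are admissible. Hence the two theorems give
a complete classification: \emph{a subgroup of $\SU(\infty)$ fixes a point
of the universal minimal flow if and only if it is admissible}. The
following special cases include negative answers to both of Pestov's
questions.

\begin{cor}\label{cor:examples}
Consider the property of fixing a point in every $\SU(\infty)$-flow.
\begin{enumerate}
\item[(a)] All abelian subgroups and all locally finite $p$-subgroups have
this property. In particular, $\SU(\infty)$ has no free flow.
\item[(b)] A compact connected subgroup has it if and only if it is a
torus. A subgroup of $\SU(2)$ has it if and only if it normalizes a maximal
torus of $\SU(2)$. In particular, $\SU(\infty)$ is not extremely amenable.
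\item[(c)] There are two isomorphic nilpotent subgroups of order $216$, of
which exactly one has the property.
\end{enumerate}
\end{cor}

\paragraph{Relation to earlier work.}
The fixed points in \cite{GM} and \cite{CSUY} are found by estimating
Lipschitz functions against Haar measure. A direct-limit flow provides no
Lipschitz bound that is uniform in $n$, and our arguments are topological.
Borsuk--Ulam methods were brought into this subject by Farah and Solecki
\cite{FS}, for groups of measurable maps with solvable targets. The role
of extensions of tori by finite $p$-groups in Borsuk--Ulam theorems is
known from Bartsch's work \cite{Bartsch}. The usual cohomological proofs
do not apply to $\SU(\infty)$, because the defining representation gives a
stably trivial bundle on the orbit space. We use instead McGibbon's
extension \cite{McGibbon} of Miller's theorem \cite{Miller} to infinite
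loop spaces.

Theorem~\ref{thm:flow} is modelled on the fixed-point-free actions on
contractible complexes constructed by Conner and Montgomery \cite{CM} and
by Oliver \cite{Oliver75,Oliver76}, and on the $p$-acyclic complexes of
Jackowski, McClure and Oliver \cite{JMO}. Finite contractible complexes
cannot give the sharp result. For example, the binary tetrahedral group
$Q_8\rtimes C_3$ is not admissible, but it fixes a point in every such
complex, since the fixed set of $Q_8$ has Euler characteristic one. We
therefore work with infinite complexes of finite dimension, using the
methods of Wall \cite{Wall} and Mather \cite{Mather}, and recover
compactness in a separate step.

Theorem~\ref{thm:fixed} is proved in Section~\ref{sec:fixed}. The proof of
Theorem~\ref{thm:flow} is independent of it. In Section~\ref{sec:criterion}
we give an abstract criterion for the existence of flows of a direct limit
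of compact Lie groups (Theorem~\ref{thm:criterion}). Its input is a system
of fixed-point spaces that satisfies the constraints of Smith theory one
prime at a time. In Section~\ref{sec:application} we build such a system
for $\SU(\infty)$ out of spaces of monomial structures.

\section{Preliminaries and admissible subgroups}\label{sec:prelim}

Let $G$ be the union of a chain $K_1\le K_2\le\cdots$ of compact Lie
groups, with the finest topology making all inclusions continuous. This is
a group topology \cite{TSH}. If $X$ is compact Hausdorff, then $G\times X$
is the direct limit of the spaces $K_n\times X$. So an action of $G$ on $X$
is continuous if and only if each $K_n$ acts continuously.

\subsection{Compact transformation groups}

Let $L$ be a compact Lie group. We use the following standard facts; see
\cite{Bredon,tomDieck} for background.

A compact smooth $L$-manifold is a finite $L$-CW complex \cite{Illman83}.
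Up to equivariant homotopy equivalence, the class of finite complexes is
closed under restriction to closed subgroups, products and joins, and so
is the class of finite-dimensional complexes \cite{Illman90}. If $Y$ is an
$L$-CW complex and $H\le L$ is closed, then $Y^H$ is an $N_L(H)/H$-CW
complex, finite or finite-dimensional if $Y$ is.

A \emph{presheaf} for $L$ is a continuous contravariant functor from the
category of orbits $L/H$ to spaces. By Elmendorf's theorem
\cite{Elmendorf}, the assignment $Y\mapsto(L/H\mapsto Y^H)$ identifies the
homotopy theory of $L$-CW complexes with that of presheaves. Functorial
constructions, such as Postnikov sections or localization of simply
connected spaces at a prime, can therefore be applied to all fixed sets at
once. Simply connected spaces are understood to be nonempty.

The closed subgroups of $L$ form a compact space in the Hausdorff metric.
If $H_i\to H$, then by the Montgomery--Zippin theorem
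$g_iH_ig_i^{-1}\le H$ for large $i$, with $g_i\to1$. Applied to graphs,
this shows that sufficiently close homomorphisms between compact Lie groups
are conjugate. We write $H_i\nearrow H$ if $H_i\le H$ and $H_i\to H$.

\begin{lem}\label{lem:stable}
If $H_i\nearrow H$ and $Y$ is an $H$-space with finitely many orbit types,
then $Y^{H_i}=Y^H$ for all large $i$.
\end{lem}

\begin{proof}
Otherwise there are a proper closed subgroup $K<H$ and elements $h_i\in H$
with $H_i\le h_iKh_i^{-1}$ along a subsequence. A limit point $h$ of
$(h_i)$ gives $H\le hKh^{-1}$, which is impossible.
\end{proof}

\subsection{Admissible subgroups}

A subgroup of $\U(n)$ is admissible exactly when it fixes a point of the
compact manifold
\begin{equation}\label{eq:test-manifold}
  \coprod_{Q}\U(n)/(T^n\rtimes Q).
\end{equation}
Here $T^n$ is the diagonal torus, and $Q$ runs over the subgroups of $S_n$
that induce a group of prime-power order on each orbit. Hence admissibility
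passes to subgroups, conjugates, closures and directed unions. By
Lemma~\ref{lem:stable}, if $H_i\nearrow H$ and $i$ is large, then $H_i$ is
admissible if and only if $H$ is. Admissible subgroups of $\U(n)$ are
solvable.

\begin{lem}\label{lem:irreducible}
Let $H\le\U(V)$ be closed.
\begin{enumerate}
\item[(a)] If $V$ is irreducible and $H$ has a closed abelian normal
subgroup $A$ of $p$-power index, then $H$ permutes the lines of some frame
through a $p$-group.
\item[(b)] The group $H$ is admissible if and only if its image in each
irreducible subrepresentation has a closed abelian normal subgroup of
prime-power index.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We use induction on $\dim V$ and may assume $\dim V>1$. There is a
closed abelian normal subgroup $B\ge A$ that does not consist of scalars.
Indeed, if $A$ consists of scalars, then the quotient of $H$ by its scalar
subgroup is a nontrivial finite $p$-group, and we let $B$ be the preimage
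of a central subgroup of order $p$. Otherwise we take $B=A$.

By Clifford theory, $H$ permutes the weight spaces of $B$ transitively, and
the stabilizer of a weight space acts irreducibly on it. By induction this
stabilizer preserves a frame of the weight space. The translates of that
frame form a frame of $V$ preserved by $H$. All its lines are fixed by $B$,
and $H/B$ is a $p$-group.

(b) Sufficiency follows from (a). Conversely, $H$ acts on the span of an
orbit of lines through a subgroup of some $T^k\rtimes Q$ with $Q$ a
$p$-group. Every irreducible subrepresentation of $V$ is isomorphic to a
subrepresentation of one of these spans.
\end{proof}

In particular, admissibility passes to subrepresentations and is unaffected
by adding a trivial summand.

\begin{lem}\label{lem:central}
Let $N\trianglelefteq K$ be closed subgroups of $\U(V)$.
\begin{enumerate}
\item[(a)] If $K/N$ is a torus, then $K=NZ$ for a central torus $Z$ of $K$.
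\item[(b)] If $K/N$ is a finite $q$-group and $K$ has a closed abelian
normal subgroup $A$ of finite index prime to $q$, then $K=NZ$, where $Z$ is
the centre of $K$.
\end{enumerate}
In both cases, if $N$ is admissible, then so is $K$.
\end{lem}

\begin{proof}
(a) Choose an $\operatorname{Ad}(K)$-invariant complement $\mathfrak z$ to
the Lie algebra of $N$ in that of $K$. Since $K/N$ is abelian, $K$ acts
trivially on $\mathfrak z$. Take for $Z$ the closure of $\exp\mathfrak z$.

(b) Put $m:=[K:A]$. The indices are coprime, so $K=NA$. For $a\in A$ the
element $\prod_{gA\in K/A}gag^{-1}$ is central in $K$. Each factor is
congruent to $a$ modulo $N$, so the product is congruent to $a^m$. The
$m$th power map is a bijection of $K/N$. Hence the centre maps onto $K/N$.

Finally, if $K=NZ$ with $Z$ central, then every $K$-irreducible subspace is
$N$-irreducible, and $Z$ acts on it by scalars. Apply
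Lemma~\ref{lem:irreducible}(b).
\end{proof}

\section{Fixed points of admissible subgroups}\label{sec:fixed}

\subsection{A Borsuk--Ulam theorem}

We need two results from homotopy theory. Write $Y^\wedge_p$ for the
Bousfield--Kan $p$-completion, and $(-)^{hP}$ for homotopy fixed points.

The first is due to McGibbon \cite{McGibbon}. If $B$ is a connected
infinite loop space with torsion fundamental group and $Y$ is a finite
nilpotent complex, then the space of based maps from $B$ to the profinite
completion of $Y$ is weakly contractible. By Bott periodicity,
$\SU(\infty)$ is a simply connected infinite loop space. The profinite
completion of a simply connected sphere $S$ is the product of its
$p$-completions. So the inclusion of constant maps
\begin{equation}\label{eq:McGibbon}
  S^\wedge_p\longrightarrow\Map\bigl(\SU(\infty),S^\wedge_p\bigr)
\end{equation}
is a weak equivalence for every prime $p$.

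The second is the generalized Sullivan conjecture, proved in
\cite{Carlsson,DMN,Lannes}. If $P$ is a finite $p$-group and $Y$ is a
finite $P$-CW complex, then
\begin{equation}\label{eq:Sullivan}
  (Y^P)^\wedge_p\longrightarrow(Y^\wedge_p)^{hP}
\end{equation}
is a weak equivalence.

\begin{prop}\label{prop:BU}
Let $P=T\rtimes Q$, where $T$ is a torus and $Q$ is a finite $p$-group.
Suppose that $P$ acts continuously on the topological space $\SU(\infty)$,
in any manner, and on a compact Hausdorff space $X$. If there is a
continuous $P$-map $f:\SU(\infty)\to X$, then $X^P\ne\emptyset$.
\end{prop}

\begin{proof}
First let $P$ be a finite $p$-group, and suppose $X^P=\emptyset$. By
compactness there are $\varphi_1,\dots,\varphi_r\in C(X,\mathbb R)$, with
$r\ge3$, such that on each orbit at least one $\varphi_i$ is nonconstant.
The map
\[
  x\longmapsto\Bigl(\varphi_i(g^{-1}x)
    -\frac1{|P|}\sum_{h\in P}\varphi_i(hx)\Bigr)_{i\le r,\ g\in P}
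\]
is equivariant and nowhere zero. It takes values in the sum of $r$ copies
of the reduced regular representation. Normalizing, we obtain a $P$-map
from $X$ to a simply connected representation sphere $S$ with
$S^P=\emptyset$.

Composition with $f$ gives a $P$-fixed point of
$\Map(\SU(\infty),S^\wedge_p)$. The weak equivalence \eqref{eq:McGibbon} is
$P$-equivariant, so it induces a weak equivalence on homotopy fixed points.
Hence $(S^\wedge_p)^{hP}\ne\emptyset$. This contradicts
\eqref{eq:Sullivan}.

In general, the finite $p$-groups $\{t\in T\mid t^{p^k}=1\}\rtimes Q$
increase to a dense subgroup of $P$. Their fixed sets in $X$ are nonempty,
compact and decreasing, and their intersection is $X^P$.
\end{proof}

\subsection{Combining different primes}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $X$ be a flow. For an admissible $\Gamma$, the fixed sets of the groups
$\Gamma\cap\SU(n)$ are compact and decrease to $X^\Gamma$. It is therefore
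enough to treat an admissible subgroup $H\le\SU(n)$.

Write $\C^n=V_1\oplus\dots\oplus V_s$, where the $V_j$ are the spans of the
orbits of lines. Then $H$ acts on $V_j$ inside a group
$P_j=T_j\rtimes Q_j\le\U(V_j)$, with $T_j$ a torus and $Q_j$ a finite
$p_j$-group. Split the basis vectors $e_{n+2},e_{n+3},\dots$ into $s$
infinite sets, and let $U_j$ be spanned by $V_j$ and the $j$th set. Write
$\U(U_j)$ and $\SU(U_j)$ for the corresponding copies of $\U(\infty)$ and
$\SU(\infty)$. Define a homomorphism
\[
  \theta:\prod_{j=1}^s\U(U_j)\longrightarrow\SU(\infty)
\]
by letting $\theta(u_1,\dots,u_s)$ act as $u_j$ on $U_j$ and as the scalar
$\prod_j(\det u_j)^{-1}$ on $e_{n+1}$. Let $\theta_j$ be its restriction to
the $j$th factor. Let $c_j(z)\in\U(U_j)$ multiply one chosen vector of the
$j$th set by $z$ and fix its orthogonal complement, and let $C_j$ be the
circle formed by these elements. Put
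\[
  B_j:=\theta(P_1\times\dots\times P_j\times C_{j+1}\times\dots\times C_s),
  \qquad 0\le j\le s.
\]
Since $H\le B_s$, it suffices to show by induction that each $B_j$ has a
fixed point.

The group $B_0$ is a torus. It has a fixed point by
Proposition~\ref{prop:BU}, applied to an orbit map $g\mapsto gx$.

Suppose that $x$ is fixed by $B_{j-1}$. Let $X'\subset X$ be the set of
points fixed by $\theta_i(P_i)$ for all $i<j$. It is compact and invariant
under $\theta_i(\U(U_i))$ for all $i\ge j$. The group
$P:=P_j\times C_{j+1}\times\dots\times C_s$ acts on $X'$ through $\theta$.
Let it act on the space $\SU(U_j)$ by
\[
  (a,z_{j+1},\dots,z_s)\cdot v:=a\,v\,c_j(\det a)^{-1}.
\]
The map $\SU(U_j)\to X'$, $v\mapsto\theta_j(v)x$, is $P$-equivariant.
Indeed, $\theta_j(C_j)$ fixes $x$, and the circles $\theta_i(C_i)$ with
$i>j$ fix $x$ and commute with $\theta_j(v)$. By
Proposition~\ref{prop:BU}, $P$ fixes a point of $X'$. That point is fixed
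by $B_j$.
\end{proof}

\section{Flows via equivariant finiteness}\label{sec:criterion}

Let $L$ be a compact Lie group. We call a nonempty $L$-CW complex $E$ a
\emph{Smith complex} if it satisfies the following conditions. All
subgroups in this section are closed.
\begin{enumerate}
\item[(S1)] Each $E^H$ is empty or simply connected, and its integral
homology vanishes in large degrees.
\item[(S2)] If $H_i\nearrow H$, then $E^H\to E^{H_i}$ is a weak equivalence
for large $i$.
\item[(S3)] Let $N\trianglelefteq H\le L$ and $P:=H/N$. Suppose that $P$ is
a finite $p$-group and $R=\F_p$, or that $P$ is a torus and $R=\Q$. Then
the $P$-space $E^N$ is joined to a finite $P$-CW complex by a zigzag of
$P$-maps, each of which induces isomorphisms on the $R$-homology of the
fixed sets of all subgroups of $P$.
\end{enumerate}
The homology in (S1) need not be finitely generated, and the finite
complexes in (S3) for different primes need not be related.

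\subsection{Finiteness of orbit types and of dimension}

Let $V$ be a finite-dimensional representation of $L$. For $H\le L$, let
$\overline H$ be the group of all elements that fix $V^H$ pointwise. We
call $H$ \emph{saturated} if $H=\overline H$. Saturated subgroups are
isotropy groups in the representation $V^{\oplus\dim V}$, so they form
finitely many conjugacy classes. If all isotropy groups of an $L$-space $Y$
are saturated, then $Y^H=Y^{\overline H}$ for every $H$.

\begin{lem}\label{lem:saturated}
For a Smith complex $E$, one can choose $V$ so that $E^{\overline H}\to E^H$
is a weak equivalence for every $H\le L$.
\end{lem}

\begin{proof}
Let $V_1\subset V_2\subset\cdots$ be representations such that every
irreducible representation occurs in some $V_j$. By the Peter--Weyl theorem
and the descending chain condition, each subgroup is saturated for $V_j$
when $j$ is large.

Suppose the assertion fails for each $V_j$, at a subgroup $H_j$. After
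passing to a subsequence and conjugating, we have $H_j\nearrow H$ for some
$H$. For large $j$ the group $H$ is saturated for $V_j$, so
$H_j\le\overline{H_j}\le H$, the saturation being taken for $V_j$. By (S2),
both $E^H\to E^{H_j}$ and $E^H\to E^{\overline{H_j}}$ are weak equivalences
for large $j$. This is a contradiction.
\end{proof}

Fix such a $V$. Let $H_1,\dots,H_r$ represent the conjugacy classes of
saturated subgroups with nonempty fixed set in $E$. Order them so that
$H_i$ is conjugate to a proper subgroup of $H_j$ only if $i>j$. Attaching
cells of type $L/H_j$ to a complex then leaves the fixed sets of
$H_1,\dots,H_{j-1}$ unchanged.

\begin{prop}\label{prop:dimension}
A Smith complex $E$ is $L$-homotopy equivalent to a finite-dimensional
$L$-CW complex whose isotropy groups are conjugate to $H_1,\dots,H_r$.
\end{prop}

\begin{proof}
We construct finite-dimensional complexes
$\emptyset=Y_0\subset\dots\subset Y_r$ with compatible maps to $E$. The
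complex $Y_j$ is obtained from $Y_{j-1}$ by attaching cells of type
$L/H_j$, and $Y_j^{H_j}\to E^{H_j}$ is a weak equivalence. By
Lemma~\ref{lem:saturated} and the equivariant Whitehead theorem, $Y_r\to E$
is then an $L$-homotopy equivalence.

Suppose $Y_{j-1}$ is given, and put
\[
  H:=H_j,\qquad \Lambda:=N_L(H)/H,\qquad \pi:=\Lambda/\Lambda_0,\qquad
  A:=Y_{j-1}^H,
\]
where $\Lambda_0$ is the identity component. If $K$ strictly contains $H$,
then $\overline K$ either is conjugate to some $H_i$ with $i<j$ or has no
fixed point in $E$. Thus $A\to E^H$ is a weak equivalence on the fixed set
of every nontrivial subgroup of $\Lambda$. By attaching free
$\Lambda$-cells to $A$, extend this map to a $\Lambda$-homotopy equivalence
$A'\to E^H$.

It suffices to replace $A'$, relative to $A$, by a finite-dimensional
complex of the same kind. Its free $\Lambda$-cells then tell us how to
attach cells of type $L/H$ to $Y_{j-1}$.

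By (S1), there is $d_0$ such that $H_i(A',A;\F_p)=0$ for all $i>d_0$ and
all primes $p$. We write $H^P_*$ for Borel homology.

\smallskip\noindent\emph{Step 1: finite $p$-subgroups and tori.}
Let $P\le\Lambda$ and $R$ be as in (S3). For a $P$-space $Z$, let $Z_s$ be
the union of the fixed sets of the nontrivial subgroups of $P$ if $P$ is
finite, and of the nontrivial subtori if $P$ is a torus. This collection of
fixed sets is closed under finite intersections. By Mayer--Vietoris and
passage to direct limits, the maps in (S3), taken between $P$-CW complexes,
induce isomorphisms on $H^P_*(Z,Z_s;R)$.

If $Z$ is finite-dimensional, these groups vanish in large degrees, because
the cells outside $Z_s$ are free, or have finite isotropy and $R=\Q$. So
they vanish in large degrees for $Z=A$, and by (S3) also for $Z=A'$. Since
$A'_s=A_s$, the exact sequence of the triple $(A',A,A_s)$ gives
\begin{equation}\label{eq:Borel-bounded}
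  H^P_i(A',A;R)=0\qquad\text{for large }i.
\end{equation}

For a finite $p$-group $P$, we claim that \eqref{eq:Borel-bounded} holds for
all $i>d_0$. Let $t$ be the top degree in which the group is nonzero. Every
finite $\F_p[P]$-module $M$ has a filtration with trivial quotients, so
$H^P_{t+1}(A',A;M)=0$. The embedding $\F_p\subset\F_p[P]$ therefore gives an
injection
\[
  H^P_t(A',A;\F_p)\longrightarrow H^P_t(A',A;\F_p[P])=H_t(A',A;\F_p).
\]
Hence $t\le d_0$.

\smallskip\noindent\emph{Step 2: the cellular chain complex.}
Let $C$ be the cellular chain complex of $(A'/\Lambda_0,A/\Lambda_0)$. It is
a complex of free $\Z[\pi]$-modules. If $\pi'\le\pi$ has preimage
$\Lambda'\le\Lambda$, then
$H_*(C\otimes_{\pi'}R)=H_*^{\Lambda'}(A',A;R)$.

Let $S\le\Lambda'$ be a maximal $p$-toral subgroup, that is, a maximal
extension of a torus by a finite $p$-group. The Euler characteristic of
$\Lambda'/S$ is prime to $p$ \cite[Appendix]{JMO}. So the transfer
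\cite{BG} shows that $H_*^S\to H_*^{\Lambda'}$ is onto with
$\F_p$-coefficients. Moreover, $H^S_*(-;\F_p)$ is the direct limit of
$H_*^{P_k}(-;\F_p)$ for an increasing sequence of finite $p$-subgroups
$P_k\le S$ \cite[\S6]{DW}. Step~1 now gives
\begin{equation}\label{eq:mod-p-bounded}
  H_i(C\otimes_{\pi'}\F_p)=0\qquad(i>d_0)
\end{equation}
for all $p$ and all $\pi'\le\pi$. In the same way, the transfer to a
maximal torus of $\Lambda_0$ shows that $H_i(C\otimes\Q)=0$ for large $i$.
By the universal coefficient theorem, there is
$d>\max\{d_0,\dim A,1\}$ with $H_i(C)=0$ for all $i>d$.

Let $\Pi$ be the cokernel of $C_{d+2}\to C_{d+1}$. It embeds in $C_d$, so it
is $\Z$-free, and $C_{\ge d+1}$ is a free resolution of it. By
\eqref{eq:mod-p-bounded}, $H_1(\pi_p;\Pi/p\Pi)=0$ for each Sylow
$p$-subgroup $\pi_p$ of $\pi$. By the Nakayama--Rim criterion
\cite[VI.8]{Brown}, $\Pi/p\Pi$ is then free over $\F_p[\pi_p]$ for every
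$p$, and $\Pi$ is projective over $\Z[\pi]$. Consequently,
\begin{equation}\label{eq:cd}
  H^i\bigl(\Hom_\pi(C,M)\bigr)=0\qquad(i>d+1)
\end{equation}
for every $\Z[\pi]$-module $M$.

\smallskip\noindent\emph{Step 3: a finite-dimensional model.}
Let $B\supset A$ be the equivariant $(d+1)$-skeleton of $A'$. Both $A'$ and
$B$ are simply connected. The obstructions to deforming the identity of
$A'$ into $B$, equivariantly and relative to $A$, lie in the groups
$H^i(\Hom_\pi(C,\pi_i(A',B)))$ \cite[II.3]{tomDieck}. For $i\le d+1$ the
coefficients vanish, and for $i>d+1$ the groups vanish by \eqref{eq:cd}.

So the identity is homotopic relative to $A$ to a cellular $\Lambda$-map
$\phi:A'\to B$. Form the mapping telescope of $\phi|_B$ and collapse
$A\times[0,\infty)$ onto $A$. The result is finite-dimensional and is
obtained from $A$ by attaching free cells. Since $\phi$ factors through
$B$, it is equivalent, relative to $A$, to the corresponding telescope of
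$\phi:A'\to A'$, and hence to $A'$.
\end{proof}

\subsection{An abstract criterion}

The next lemma recovers compactness. A map from a finite-dimensional
complex meets only finitely many homotopy groups of its target, and in the
situation below these groups are finitely generated.

\begin{lem}\label{lem:compression}
Let $L'\le L$, and let $E$ be a Smith complex for $L$. Let $Y$ be a finite
$L'$-CW complex whose fixed sets are all empty or simply connected, and let
$f:E\to Y$ be an $L'$-map. Then there are a finite $L$-CW complex $Y'$, an
$L$-map $E\to Y'$ and an $L'$-map $Y'\to Y$ such that $(Y')^H$ is empty if
$E^H$ is empty, and simply connected otherwise.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:dimension}, we may assume that $E$ has only cells
$L/H_j\times D^i$ with $i\le d$, for some $d\ge2$.

Let $M:=\Map_{L'}(L,Y)$, with the $L$-action $(gc)(x):=c(xg)$. Evaluation at
$1$ is an $L'$-map $M\to Y$, and $e\mapsto(x\mapsto f(xe))$ is an $L$-map
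$E\to M$. We have
\[
  M^H=\Map_{L'}(L/H,Y),
\]
and $L/H$ is a finite $L'$-CW complex. Removing a cell $L'/K\times D^k$ from
the source gives a fibration of mapping spaces whose nonempty fibres are
equivalent to $\Omega^k(Y^K)$. The homotopy groups of $Y^K$ are finitely
generated, by Serre's theorem. Induction on the number of cells shows that
$\pi_i(M^H)$ is finitely generated for $i\ge2$, at every base point.

Let $\widetilde M$ be the homotopy pullback of $M\to P_1M\leftarrow P_1E$,
where $P_1$ is the first equivariant Postnikov section. The map $E\to M$
factors through $\widetilde M$. If $E^H$ is empty, then so is
$\widetilde M^H$. Otherwise $P_1E^H$ is contractible, and $\widetilde M^H$
is the universal cover of a component of $M^H$. It is then simply connected
with finitely generated homotopy groups.

We construct a finite complex $Y'$ with a map to $\widetilde M$ by attaching
cells of types $L/H_1,\dots,L/H_r$, in this order. At stage $j$, the
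$H_j$-fixed set built so far has the homotopy type of a finite complex.
Finitely many cells of type $L/H_j$ and of dimension at most two make it
simply connected, and the map extends over them because
$\widetilde M^{H_j}$ is simply connected. The relative homotopy groups of
the map on $H_j$-fixed sets are now finitely generated. Killing them in
successive degrees takes finitely many further cells. We thus arrange that
$(Y')^{H_j}\to\widetilde M^{H_j}$ is $d$-connected for every $j$.

The map $E\to\widetilde M$ now lifts up to homotopy to $Y'$, cell by cell.
The required $L'$-map is $Y'\to\widetilde M\to M\to Y$. Finally,
$(Y')^H=(Y')^{\overline H}$. If $E^H\ne\emptyset$, then $\overline H$ is
conjugate to some $H_j$, so this set is simply connected. If
$E^H=\emptyset$, it is empty, since it maps to $\widetilde M^H$.
\end{proof}

\begin{thm}[Criterion for the existence of flows]\label{thm:criterion}
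Let $G$ be the direct limit of a chain $K_1\le K_2\le\cdots$ of compact Lie
groups. Suppose that for each $n$ there are a Smith complex $E_n$ for $K_n$
and a $K_n$-map $E_{n+1}\to E_n$. Then $G$ has a metrizable flow $X$ such
that, for every $n$ and every closed $H\le K_n$,
\[
  X^H\ne\emptyset\quad\Longrightarrow\quad E_n^H\ne\emptyset.
\]
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:compression} with $L=K_1$, with $L'$ trivial and with
$Y$ a point. This gives a finite $K_1$-complex $Y_1$ and a $K_1$-map
$E_1\to Y_1$. Given $E_n\to Y_n$, apply the lemma to the $K_n$-map
$E_{n+1}\to E_n\to Y_n$. We obtain a finite $K_{n+1}$-complex $Y_{n+1}$, a
$K_{n+1}$-map $E_{n+1}\to Y_{n+1}$ and a $K_n$-map $Y_{n+1}\to Y_n$.

The inverse limit $X:=\varprojlim Y_n$ is nonempty, compact and metrizable.
The group $K_n$ acts continuously on $X=\varprojlim_{m\ge n}Y_m$, and these
actions are compatible. So $X$ is a $G$-flow. If $H\le K_n$ fixes a point
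of $X$, then $Y_n^H\ne\emptyset$, and hence $E_n^H\ne\emptyset$.
\end{proof}

\section{Application to the infinite special unitary group}
\label{sec:application}

We now construct Smith complexes for the groups $\SU(n)$ in which exactly
the admissible subgroups have fixed points. We first treat one prime $q$ at
a time. Subgroups are closed subgroups of $\U(n)$ unless stated otherwise.
None of the definitions changes when $n$ is increased.

\subsection{The part of a representation visible at a prime}

Let $H^{[q]}$ be the smallest open normal subgroup of $H$ of $q$-power
index, and let $D_q(H)$ be the closure of its commutator subgroup. For a
subgroup $D$, let $W(D)\subset\C^n$ be the orthogonal complement of the
space of $D$-fixed vectors. Put $W_q(H):=W(D_q(H))$. This subspace is
$H$-invariant.

\begin{lem}\label{lem:Dq}
The groups $D_q(H)$ have the following properties.
\begin{enumerate}
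\item[(a)] If $H'\le H$, then $D_q(H')\le D_q(H)$.
\item[(b)] If $N\trianglelefteq H$ and $H/N$ is a finite $q$-group or a
torus, then $D_q(N)=D_q(H)$.
\item[(c)] If $H_i\nearrow H$, then $D_q(H_i)\nearrow D_q(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The group $H'\cap H^{[q]}$ is open and normal of $q$-power index in
$H'$.

(b) The group $N^{[q]}$ is normal in $H$. If $H/N$ is a finite $q$-group,
then $N^{[q]}$ has $q$-power index in $H$, so $H^{[q]}\le N^{[q]}$. If $H/N$
is a torus, write $H=NZ$ as in Lemma~\ref{lem:central}(a). Then
$H^{[q]}\le N^{[q]}Z$, and $Z$ is central. In both cases
$D_q(H)\le D_q(N)$.

(c) Pass to any subsequence along which $D_q(H_i)\to D'$ and
$H_i^{[q]}\to N$. Then $D'\le D_q(H)$, and $N$ is normal in $H$. The Lie
group $H/N$ has no small subgroups, so $H_i^{[q]}\le N$ for large $i$. Thus
$H/N$ is a limit of finite $q$-subgroups. Its component group is therefore
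a $q$-group, and its identity component is a torus by Jordan's theorem.
Applying (b) twice gives $D_q(H)=D_q(N)$. Every commutator in $N$ is a limit
of commutators in the groups $H_i^{[q]}$, so $D_q(N)\le D'$. Hence
$D'=D_q(H)$.
\end{proof}

\subsection{Spaces of monomial structures}

Let $\Mon_m\le\U(m)$ be the group of monomial unitary matrices. A
\emph{marking} of a finite set assigns to each $q$-element subset $S$ a
nonempty proper subset of $S$. Let $\Sigma_m$ be the finite set of markings
of $\{1,\dots,m\}$. The group $\Mon_m$ acts on it through $S_m$.

A permutation group preserves some marking if and only if its order is
prime to $q$. Indeed, an element of order $q$ permutes some $q$-element set
cyclically, so it preserves no marking. If the order is prime to $q$, then
the stabilizer of a $q$-element set is intransitive on that set. We can then
mark one set in each orbit invariantly under its stabilizer, and translate.

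Let $D$ be a subgroup and $W:=W(D)$. For a linear isometric embedding
$\iota:W\to\C^m$ and $d\in D$, put
\[
  d^\iota:=\iota d\iota^*+(1-\iota\iota^*)\in\U(m).
\]
Then $d\mapsto d^\iota$ is a representation with fixed space
$\iota(W)^\perp$. Let $M_m(D)$ be the set of all $\iota$ such that
\begin{enumerate}
\item[(M1)] $d^\iota\in\Mon_m$ for every $d\in D$;
\item[(M2)] $\iota^*e_j\ne0$ for $j=1,\dots,m$.
\end{enumerate}

Suppose (M1) holds, and let $s$ be the size of the $D$-orbit of the line
$\C e_j$. The average of $e_j$ over $D$ is $(1-\iota\iota^*)e_j$. It either
vanishes or has exactly $s$ nonzero coordinates, each of modulus $1/s$. Its
squared norm is thus $0$ or $1/s$, and so
\begin{equation}\label{eq:gap}
  \|\iota^*e_j\|^2\in\{0\}\cup[\tfrac12,1].
\end{equation}
It follows that $M_m(D)$ is compact. Since
$\sum_j\|\iota^*e_j\|^2=\dim W$, it is empty for $m>2\dim W$.

The set $M_m(D)$ is also a smooth manifold. To see this, let $\iota'$ be
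close to $\iota$ in $M_m(D)$. The homomorphisms $d\mapsto d^\iota$ and
$d\mapsto d^{\iota'}$ are then conjugate in $\Mon_m$. After we move
$\iota'$ by an element of $\Mon_m$, they coincide. The two embeddings then
have the same image, and $\iota^*\iota'$ is a unitary operator commuting
with $D$. So the orbits of the product of $\Mon_m$ with the centralizer of
$D$ in $\U(W)$ are open, and $M_m(D)$ is a finite union of such orbits.

Define
\[
  \mathcal S(D):=\coprod_{m\ge0}\bigl(M_m(D)\times\Sigma_m\bigr)/\Mon_m.
\]
A unitary $g$ maps $\mathcal S(D)$ to $\mathcal S(gDg^{-1})$ by
$[\iota,\sigma]\mapsto[\iota g^{-1},\sigma]$. If $H$ normalizes $D$, then
$M_m(D)\times\Sigma_m$ is a compact smooth $(\Mon_m\times H)$-manifold.
Hence $\mathcal S(D)$ is a finite $H$-CW complex.

By the Lie--Kolchin--Mal'cev theorem \cite[Theorem~3.6]{Wehrfritz}, there is
a nondecreasing function $\mu$ such that every solvable subgroup of $\U(k)$
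has an abelian normal subgroup of index at most $\mu(k)$. Here we use that
a triangularizable group of unitary matrices is abelian. Set
\[
  Z_q(H):=
  \begin{cases}
    \mathcal S(D_q(H))^H,&q\le\mu(\dim W_q(H)),\\
    \text{a point},&q>\mu(\dim W_q(H)).
  \end{cases}
\]
In particular, $Z_q(H)$ is a point for all $H\le\U(n)$ when $q>\mu(n)$.

\paragraph{Restriction maps.}
Let $H'\le H$. We define a map $Z_q(H)\to Z_q(H')$. There is nothing to do
if $H'$ falls under the second case of the definition. Otherwise both groups
fall under the first case, because $W':=W_q(H')$ is contained in
$W:=W_q(H)$.

Given $[\iota,\sigma]\in Z_q(H)$, let $I$ be the set of coordinates that do
not vanish identically on $\iota(W')$. Restrict $\iota$ to an embedding
$\iota':W'\to\C^I$, and restrict $\sigma$ to a marking $\sigma'$ of $I$.
Condition (M2) holds by the choice of $I$. An element $d\in D_q(H')$ acts
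trivially on $W\ominus W'$, so $d^\iota=d^{\iota'}\oplus1$. This gives (M1).
For $h\in H'$ there is $\nu\in\Mon_m$ with $\nu\iota=\iota h$ and
$\nu\sigma=\sigma$. Such a $\nu$ preserves $\iota(W')$, and hence $I$. Its
restriction to $\C^I$ shows that $h$ fixes $[\iota',\sigma']$. Thus
$[\iota',\sigma']\in Z_q(H')$.

These restriction maps are transitive and commute with conjugation. To the
map $\SU(n)/H'\to\SU(n)/H$ that sends the base coset to $gH$ we assign
\[
  Z_q(H)\xrightarrow{\ g\ }Z_q(gHg^{-1})\longrightarrow Z_q(H').
\]
This depends only on $gH$. It is jointly continuous in $g$ and
$[\iota,\sigma]$, because \eqref{eq:gap}, applied to the restricted
embedding, shows that $I$ is locally constant. Therefore $Z_q$ is a presheaf
for each $\SU(n)$.

\begin{lem}\label{lem:Zq}
The presheaf $Z_q$ has the following properties.
\begin{enumerate}
\item[(a)] If $H$ is admissible, then $Z_q(H)\ne\emptyset$.
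\item[(b)] Let $N\trianglelefteq H$, with $H/N$ a finite $q$-group or a
torus. Then $Z_q(N)$ is a finite $H/N$-CW complex, and
$Z_q(K)=Z_q(N)^{K/N}$ for $N\le K\le H$.
\item[(c)] Let $N\trianglelefteq K$, with $N$ admissible and $K/N$ a finite
$q$-group. If $Z_q(K)\ne\emptyset$, then $K$ is admissible.
\item[(d)] If $H_i\nearrow H$, then $Z_q(H)\to Z_q(H_i)$ is a homeomorphism
for large $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $V\subset W_q(H)$ be irreducible. The image of $H$ in $\U(V)$ has a
closed abelian normal subgroup of $p$-power index for some prime $p$. We
have $p\ne q$, since otherwise $D_q(H)$ would act trivially on $V$. By
Lemma~\ref{lem:irreducible}(a), applied to each summand in an irreducible
decomposition, $W_q(H)$ has a frame that $H$ permutes through a group of
order prime to $q$. This frame gives a unitary $\iota:W_q(H)\to\C^m$
satisfying (M1) and (M2), and there is an $H$-invariant marking $\sigma$.
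Then $[\iota,\sigma]$ is fixed by $H$.

(b) By Lemma~\ref{lem:Dq}, all the groups $K$ have the same $D_q(K)=:D$. So
either all $Z_q(K)$ are points, or $Z_q(K)=\mathcal S(D)^K$ for all of
them.

(c) Put $W:=W_q(K)$, and let $K_W$ be the image of $K$ in $\U(W)$. We claim
that $K_W$ has a closed abelian normal subgroup of finite index prime to
$q$. If $q>\mu(\dim W)$, this holds because $K$ is solvable. Otherwise take
$[\iota,\sigma]\in Z_q(K)$, and consider the closed subgroup
\[
  \widetilde K:=\{\nu\in\Mon_m\mid \nu\sigma=\sigma
    \text{ and }\nu\iota=\iota k\text{ for some }k\in K_W\}.
\]
The homomorphism $\nu\mapsto\iota^*\nu\iota$ maps $\widetilde K$ onto $K_W$.
The diagonal matrices in $\widetilde K$ form an abelian normal subgroup. Its
index is prime to $q$, since $\widetilde K$ preserves $\sigma$. This proves
the claim.

By Lemma~\ref{lem:central}(b), $K_W$ is admissible. On $W^\perp$ the group
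$K^{[q]}$ acts through an abelian group, and it has $q$-power index in $K$.
Lemma~\ref{lem:irreducible}(b) shows that $K$ is admissible.

(d) Put $D:=D_q(H)$ and $D_i:=D_q(H_i)$. By Lemma~\ref{lem:Dq}(c),
$D_i\nearrow D$. Lemma~\ref{lem:stable} gives $W(D_i)=W(D)=:W$ for large
$i$, so $H_i$ and $H$ fall under the same case of the definition.

Put $k:=\dim W$ and let $k\le m\le2k$. Extend an embedding $\iota:W\to\C^m$
to a unitary $u:W\oplus\C^{m-k}\to\C^m$. Condition (M1) says that $D$,
acting trivially on $\C^{m-k}$, preserves the frame formed by the lines
$u^{-1}(\C e_j)$. The frames of $W\oplus\C^{m-k}$ form a compact manifold.
So Lemma~\ref{lem:stable} gives $M_m(D_i)=M_m(D)$ for large $i$. Hence
$\mathcal S(D_i)=\mathcal S(D)$. A last application of
Lemma~\ref{lem:stable} gives $\mathcal S(D)^{H_i}=\mathcal S(D)^H$ for large
$i$.
\end{proof}

\subsection{Assembling the primes}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
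Let $J_q(H):=Z_q(H)*Z_q(H)*Z_q(H)$ be the threefold join. It has the
homotopy type of a finite complex. If $H$ is admissible, it is simply
connected by Lemma~\ref{lem:Zq}(a). Define
\begin{equation}\label{eq:presheaf}
  \mathcal E(H):=
  \begin{cases}
    \prod_q J_q(H)_{(q)},&H\text{ admissible},\\
    \emptyset,&\text{otherwise},
  \end{cases}
\end{equation}
where the subscript $(q)$ denotes localization at $q$. Admissibility passes
to subgroups and conjugates, so $\mathcal E$ is a presheaf for each
$\SU(n)$. For $H\le\SU(n)$, the factors with $q>\mu(n)$ are contractible and
may be omitted.

Let $E_n$ be an $\SU(n)$-CW complex realizing $\mathcal E$. The restriction
of $E_{n+1}$ to $\SU(n)$ realizes the same presheaf as $E_n$. So there is an
$\SU(n)$-map $E_{n+1}\to E_n$. We check that $E_n$ is a Smith complex.

The trivial group is admissible, so $E_n\ne\emptyset$. Condition (S1) holds
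because each nonempty $\mathcal E(H)$ is a finite product of localizations
of simply connected finite complexes. Condition (S2) follows from
Lemma~\ref{lem:Zq}(d) and the remark after \eqref{eq:test-manifold}.

For (S3), let $N\trianglelefteq H$ and $P=H/N$. If $N$ is not admissible,
then $E_n^N$ is empty and there is nothing to prove. Assume that $N$ is
admissible, and let $K$ range over the closed subgroups with $N\le K\le H$.

Suppose that $P$ is a finite $p$-group. Consider the natural maps
\[
  \mathcal E(K)\longrightarrow J_p(K)_{(p)}\longleftarrow J_p(K).
\]
If $K$ is not admissible, all three spaces are empty, by
Lemma~\ref{lem:Zq}(c). If $K$ is admissible, both maps are $\F_p$-homology
isomorphisms, because the factors of \eqref{eq:presheaf} with $q\ne p$ are
$\F_p$-acyclic. By Lemma~\ref{lem:Zq}(b), $K\mapsto J_p(K)$ is the
fixed-point presheaf of the finite $P$-complex $J_p(N)$. This gives the
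required zigzag.

Suppose that $P$ is a torus. Then $H$ is admissible by
Lemma~\ref{lem:central}, and so is every $K$. The natural map
\[
  \prod_{q\le\mu(n)}J_q(K)\longrightarrow\mathcal E(K)
\]
is a rational homology isomorphism. By Lemma~\ref{lem:Zq}(b), its source is
the fixed-point presheaf of $\prod_{q\le\mu(n)}J_q(N)$, which is equivalent
to a finite $P$-complex. This completes the proof of (S3).

Theorem~\ref{thm:criterion} now gives a metrizable $\SU(\infty)$-flow $X$ in
which every closed subgroup of $\SU(n)$ that fixes a point is admissible.
The stabilizer of a point of $X$ meets each $\SU(n)$ in such a subgroup, so
it is admissible. Any minimal subflow of $X$ has the required property.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
By Theorems~\ref{thm:fixed} and~\ref{thm:flow}, we only have to decide which
of the groups are admissible.

(a) Commuting unitary matrices are simultaneously diagonalizable. Finite
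$p$-groups are admissible by Lemma~\ref{lem:irreducible}, and admissibility
passes to directed unions. In particular, every element of $\SU(\infty)$
fixes a point in every flow.

(b) A connected group that permutes the lines of a frame fixes each of them.
A frame of $\C^2$ has two lines, so a subgroup of $\SU(2)$ is admissible
exactly when it preserves a frame. The stabilizers of frames are the
normalizers of the maximal tori.

(c) Let $Q_8\le\SU(2)$ be the quaternion group, and let $B\le\SU(3)$ be the
Heisenberg group of order $27$. Both act irreducibly. The direct sum of the
two representations embeds $Q_8\times B$ in $\SU(5)$ as an admissible
subgroup. Their tensor product embeds it irreducibly in $\SU(6)$. Both Sylow
subgroups are nonabelian, so there is no abelian subgroup of prime-power
index. By Lemma~\ref{lem:irreducible}(b), the second copy is not admissible.
\end{proof}

\begin{rem}
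Let $X$ be the flow of Theorem~\ref{thm:flow}. The compact-open topology of
the homeomorphism group of $X$ induces a second-countable group topology on
$\SU(\infty)$, coarser than the direct-limit topology. Both main theorems
remain valid for every group topology between these two. Indeed, $X$ is
still a flow, and every flow for such a topology is also a flow for the
direct-limit topology. By \cite{CSUY}, the action on $X$ is not continuous
for the trace norm.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bartsch}
T.~Bartsch, \emph{On the existence of Borsuk--Ulam theorems},
Topology \textbf{31} (1992), 533--543.

\bibitem{BG}
J.~C.~Becker and D.~H.~Gottlieb, \emph{The transfer map and fiber bundles},
Topology \textbf{14} (1975), 1--12.

\bibitem{Bredon}
G.~E.~Bredon, \emph{Introduction to compact transformation groups},
Academic Press, 1972.

\bibitem{Brown}
K.~S.~Brown, \emph{Cohomology of groups}, Springer, 1982.

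\bibitem{CSUY}
S.~L.~Cacciatori, T.~Shioya, P.~Ursino and S.~Yokota,
\emph{Extreme amenability and failure of the L\'evy property for the
trace-class special unitary group}, arXiv:2611.11944.

\bibitem{CU}
S.~L.~Cacciatori and P.~Ursino,
\emph{Concentration of measure for classical Lie groups}, arXiv:1810.06492.

\bibitem{Carlsson}
G.~Carlsson, \emph{Equivariant stable homotopy and Sullivan's conjecture},
Invent. Math. \textbf{103} (1991), 497--525.

\bibitem{CM}
P.~E.~Conner and D.~Montgomery, \emph{An example for $\mathrm{SO}(3)$},
Proc. Nat. Acad. Sci. U.S.A. \textbf{48} (1962), 1918--1922.

\bibitem{tomDieck}
T.~tom Dieck, \emph{Transformation groups}, de Gruyter, 1987.

\bibitem{DMN}
W.~G.~Dwyer, H.~R.~Miller and J.~Neisendorfer,
\emph{Fibrewise completion and unstable Adams spectral sequences},
Israel J. Math. \textbf{66} (1989), 160--178.

\bibitem{DW}
W.~G.~Dwyer and C.~W.~Wilkerson,
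\emph{Homotopy fixed-point methods for Lie groups and finite loop spaces},
Ann. of Math. \textbf{139} (1994), 395--442.

\bibitem{Elmendorf}
A.~D.~Elmendorf, \emph{Systems of fixed point sets},
Trans. Amer. Math. Soc. \textbf{277} (1983), 275--284.

\bibitem{FS}
I.~Farah and S.~Solecki,
\emph{Extreme amenability of $L_0$, a Ramsey theorem, and L\'evy groups},
J. Funct. Anal. \textbf{255} (2008), 471--493.

\bibitem{GM}
M.~Gromov and V.~D.~Milman,
\emph{A topological application of the isoperimetric inequality},
Amer. J. Math. \textbf{105} (1983), 843--854.

\bibitem{GN}
Y.~Gutman and L.~Nguyen Van Th\'e,
\emph{On relative extreme amenability}, arXiv:1105.6221.

\bibitem{Illman83}
S.~Illman,
\emph{The equivariant triangulation theorem for actions of compact Lie
groups}, Math. Ann. \textbf{262} (1983), 487--501.

\bibitem{Illman90}
S.~Illman,
\emph{Restricting the transformation group in equivariant CW complexes},
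Osaka J. Math. \textbf{27} (1990), 191--206.

\bibitem{JMO}
S.~Jackowski, J.~McClure and B.~Oliver,
\emph{Homotopy classification of self-maps of $BG$ via $G$-actions. I, II},
Ann. of Math. \textbf{135} (1992), 183--270.

\bibitem{Lannes}
J.~Lannes, \emph{Sur les espaces fonctionnels dont la source est le
classifiant d'un $p$-groupe ab\'elien \'el\'ementaire},
Publ. Math. IH\'ES \textbf{75} (1992), 135--244.

\bibitem{Mather}
M.~Mather, \emph{Counting homotopy types of manifolds},
Topology \textbf{3} (1965), 93--94.

\bibitem{McGibbon}
C.~A.~McGibbon,
\emph{A note on Miller's theorem about maps out of classifying spaces},
Proc. Amer. Math. Soc. \textbf{124} (1996), 3241--3245.

\bibitem{Miller}
H.~Miller, \emph{The Sullivan conjecture on maps from classifying spaces},
Ann. of Math. \textbf{120} (1984), 39--87.

\bibitem{NVT}
L.~Nguyen Van Th\'e, \emph{Universal flows of closed subgroups of
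$S_\infty$ and relative extreme amenability}, arXiv:1201.1472.

\bibitem{Oliver75}
R.~Oliver,
\emph{Fixed-point sets of group actions on finite acyclic complexes},
Comment. Math. Helv. \textbf{50} (1975), 155--177.

\bibitem{Oliver76}
R.~Oliver, \emph{Smooth compact Lie group actions on disks},
Math. Z. \textbf{149} (1976), 79--96.

\bibitem{Pestov}
V.~Pestov,
\emph{Forty-plus annotated questions about large topological groups},
in: Open Problems in Topology II, Elsevier, 2007. Questions are numbered as
in arXiv:math/0512564.

\bibitem{TSH}
N.~Tatsuuma, H.~Shimomura and T.~Hirai,
\emph{On group topologies and unitary representations of inductive limits
of topological groups and the case of the group of diffeomorphisms},
J. Math. Kyoto Univ. \textbf{38} (1998), 551--578.

\bibitem{Veech}
W.~A.~Veech, \emph{Topological dynamics},
Bull. Amer. Math. Soc. \textbf{83} (1977), 775--830.

\bibitem{Wall}
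C.~T.~C.~Wall, \emph{Finiteness conditions for CW-complexes},
Ann. of Math. \textbf{81} (1965), 56--69.

\bibitem{Wehrfritz}
B.~A.~F.~Wehrfritz, \emph{Infinite linear groups}, Springer, 1973.

\end{thebibliography}

\end{document}
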